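\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F_{M,k}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\newcommand{\xmin}{x_{\min}}
\newcommand{\xmax}{x_{\max}}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\e}{\varepsilon}
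\newcommand{\ba}{\boldsymbol a}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}

\title{Minimax Risk of Coherent Imaging at Every Dynamic Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multilook coherent imaging, an image $\bx_o\in[\xmin,\xmax]^n$ is estimated from $\by_l=A_l\diag(\bx_o)\bw_l+\bz_l\in\R^m$, $l=1,\dots,L$, where $\bw_l$ is speckle and $\bz_l$ is additive noise of variance $\sigma_z^2$. For independent Gaussian operators and image classes of complexity $k$, Xing, Jana and Maleki obtained the minimax rate $\max(\sigma_z^4,m^2,n^2)k\log n/(m^2nL)$. Their bounds need five side conditions, and their constants depend on $\xmin>0$.

We determine the worst-case minimax risk up to absolute constants for all $m,n,L,k,\sigma_z$ and all $0\le\xmin<\xmax$. Dark pixels change the rate. For $m\le n/2$ and $\xmin=0$, the risk is the square root of the risk at fixed dynamic range. There is also a sharp transition near $m=n$. For $\xmin=\sigma_z=0$, the risk decays in the number of looks like $L^{-1}$ if $m\ge n-2$, like $L^{-2/3}$ if $m=n-3$, like $(L\log L)^{-1/2}$ if $m=n-4$, and like $L^{-1/2}$ if $m\le n-5$. Under an entropy condition, our general formula also holds when all looks share one operator.
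\end{abstract}

\section{Introduction}

\subsection{Motivation and main objective}

Synthetic aperture radar, digital holography and optical coherence tomography record a scene through speckle, a noise that multiplies the image. With $L$ looks, the standard model is
\begin{equation}\label{eq:model}
\by_l=A_lX_o\bw_l+\bz_l,\qquad l=1,\dots,L.
\end{equation}
Here $X_o=\diag(\bx_o)$, and the forward operators $A_l\in\R^{m\times n}$ are observed. The vectors $\bw_l\sim\Nc(0,I_n)$ and $\bz_l\sim\Nc(0,\sigma_z^2I_m)$ are independent of each other and of the operators. For a class $\Cc\subset[\xmin,\xmax]^n$, the minimax risk is
\[
R_2(\Cc)=\inf_{\hat\bx}\sup_{\bx_o\in\Cc}\frac1n\E\|\hat\bx-\bx_o\|^2 .
\]

Xing, Jana and Maleki \cite{XJM} studied independent Gaussian operators and classes of polynomial complexity $k$. They showed that the largest risk over such classes has order
\begin{equation}\label{eq:old}
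\frac{\max(\sigma_z^4,m^2,n^2)\,k\log n}{m^2nL},
\end{equation}
with constants depending on $\xmin>0$ and $\xmax$. Their upper bound assumes $mL\le n^4k\log n$. Their lower bound assumes $\log m=\Theta(\log n)$, $\log L=O(\log n)$, $k\le n^{1-2\e}$, and that \eqref{eq:old} is at most $n^{-\e}$.

The hypothesis that $\xmin$ is a positive constant is a further restriction. Radar shadows, calm water and dark backgrounds have reflectivity close to zero, and \eqref{eq:old} does not cover them. This leads to three questions.
\begin{enumerate}
\item What is the risk when the five side conditions fail?
\item How does the risk depend on $\xmin$, and what is it at $\xmin=0$?
\item Does the answer change when all looks share one operator?
\end{enumerate}
We answer the first two with one formula that is accurate up to absolute constants. We answer the third under an entropy condition.

\subsection{Notations}

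The letters $c,C$ denote positive \emph{absolute} constants, and $\lesssim,\gtrsim,\asymp$ hide only such constants unless we say otherwise. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\hs{\cdot}$ for the Hilbert--Schmidt norm, and $\preceq$ for the semidefinite order. The operations $\vee$ (maximum) and $\wedge$ (minimum) act entrywise, and $t_+=t\vee0$. A standard Gaussian matrix has i.i.d.\ $\Nc(0,1)$ entries. A generic look is $(A,\by)$, the columns of $A$ are $\ba_1,\dots,\ba_n$, and $A_{-i}$ is $A$ without $\ba_i$. The \emph{intensity} of pixel $i$ is $\theta_i=x_i^2$, and $\theta(J)=\sum_{i\in J}\theta_i$. For two images $\bx,\bx'$ we put $d_i=\theta_i-\theta_i'$ and $H=\diag(\bd)$.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results, and Section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. The appendices prove the auxiliary lemmas.

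\section{Our main contributions}\label{sec:main}

Dividing the data by $\xmax$ divides $\xmin$, $\sigma_z$ and all covering radii by $\xmax$, and divides the risk by $\xmax^2$. We therefore set $\xmax=1$ and write
\[
\sigma=\sigma_z,\qquad \Delta=1-\xmin,\qquad \tmin=\xmin^2 .
\]
Throughout, $n\ge2$, $m,L\ge1$, $\sigma\ge0$ and $0\le\xmin<1$ are arbitrary.

\subsection{The choice of $\Cc$}

We use the classes of \cite{XJM}. Let $N_\e(\Cc)$ be the least number of Euclidean balls of radius $\e$ that cover $\Cc$.

\begin{definition}
For $k\ge1$ and $M\ge n\Delta$, let $\Fc$ be the family of nonempty sets $\Cc\subset[\xmin,1]^n$ with $N_\e(\Cc)\le(M/\e)^k$ for all $0<\e\le M$.
\end{definition}

In \cite{XJM}, $M=an^b$, and the lower bound theorem takes $a\ge\Delta$ and $b\ge1$. This is our normalization $M\ge n\Delta$. It excludes no class from the upper bound, since $M$ can always be increased.

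\subsection{Main theoretical result for independent $A_l$s}

Put $r=n-m$ and
\[
\omega=1+|r|+\sigma\sqrt n,\qquad
\tau=\frac{\sigma^2+r_+}{m}+\frac{\sigma^2}{\omega},\qquad
D=n\wedge\omega,\qquad
\gamma=\frac{m}{m+n+\sigma^2}.
\]
Informally, $\tau$ is the noise and interference left on one pixel when all the others are fully bright. About $D$ pixels can be darkened without changing its order. The entropy of the class at the relevant resolution is
\[
K=n\wedge K_0,\qquad K_0=k\log\Big(\frac{3M}{\Delta}+M\gamma\sqrt L\Big)\ge\log(3n).
\]

A correction factor $\kappa\in(0,1]$ is needed for four values of $m$. Set $\kappa=1$ unless $1\le r\le4$. In that case set $\kappa=\kappa_r(z_*)$, where
\[
z_*=1\wedge\big(n(\tmin+\sigma^2)+L^{-2/r}\big),\qquad
\kappa_r(z)=\begin{cases}z^{1-r/4},&r=1,2,3,\\ (\log(e/z))^{-1/2},&r=4.\end{cases}
\]
Finally let $\phi(t)=\min(t,t^2/\xmin^2)$, with $\phi(t)=t$ if $\xmin=0$, and define
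\begin{equation}\label{eq:rate}
\Rc=\min\Big\{\Delta^2,\ \frac{K}{nL}+\frac Dn\,\phi(\delta)\Big\},\qquad
\delta=\kappa\,\tau\sqrt{\frac{K\wedge D}{DL}} .
\end{equation}

\begin{theorem}\label{thm:upper}
If $A_1,\dots,A_L$ are independent standard Gaussian matrices, then $R_2(\Cc)\le C\Rc$ for every $\Cc\in\Fc$.
\end{theorem}

This bound is sharp for every value of the parameters.

\begin{theorem}\label{thm:lower}
If each $A_l$ is standard Gaussian, with any joint law, then $\sup_{\Cc\in\Fc}R_2(\Cc)\ge c\,\Rc$.
\end{theorem}

\subsection{Interpretation of results}

Write $\varrho=K/(nL)$. We call $\varrho$ the \emph{speckle term} and $(D/n)\phi(\delta)$ the \emph{dark term}.

\begin{remark}[Fixed dynamic range]
In this remark, constants may depend on a fixed $\xmin\in(0,1)$ and on $a,b$, where $M=an^b$. If $\tau\le5$, the dark term is $O(\varrho)$. If $\tau>5$, then $\kappa=1$ and $D\asymp n$. By Lemma~\ref{lem:elem}(a),
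\begin{equation}\label{eq:bright}
\Rc\asymp\min\Big\{1,\frac{\max(\sigma^4,m^2,n^2)\,K}{m^2nL}\Big\},\qquad
K\asymp\min\{n,\ k\log(n+\gamma^2L)\}.
\end{equation}
This contains both bounds of \cite{XJM} for independent operators and has no side conditions. The factor $k\log n$ is too large when it greatly exceeds $n$. It can be too small when $L$ is superpolynomial in $n$, so the condition $mL\le n^4k\log n$ cannot simply be deleted from \cite{XJM}.
\end{remark}

\begin{remark}[Dark pixels]
Let $n\ge10$, and let $m\le n/2$ or $m\ge2n$. Then
\[
\Rc\asymp\min\Big\{\Delta^2,\ \varrho+\min\Big(\tau\sqrt\varrho,\ \frac{\tau^2\varrho}{\xmin^2}\Big)\Big\},\qquad
\tau\asymp\frac{\sigma^2+(n-m)_+}{m}.
\]
Take $\xmin=0$. For $m\le n/2$ the risk is the square root of the expression in \eqref{eq:bright}. For $m\ge2n$ it is $\min\{1,\varrho+\sigma^2\sqrt\varrho/m\}$. Additive noise then dominates once $\sigma^2\gtrsim m\sqrt\varrho$, well below the threshold $\sigma^2\gtrsim m$ that applies at fixed dynamic range.
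\end{remark}

\begin{remark}[The transition near $m=n$]
Let $\xmin=\sigma=0$. Then $\Rc\asymp\varrho$ for $m\ge n$, while
\[
\Rc\asymp\varrho+\frac{r^{3/2}}{n^2}\sqrt{\frac{K\wedge r}{L}}\qquad\text{for }5\le r\le n/2.
\]
As $L\to\infty$ with the other parameters fixed, the risk decays like $L^{-1}$ for $r\le2$, like $L^{-2/3}$ for $r=3$, like $(L\log L)^{-1/2}$ for $r=4$, and like $L^{-1/2}$ for $r\ge5$. The intermediate rates come from rare looks in which the bright pixels barely interfere with a dark one.
\end{remark}

\subsection{Fixed $A$ model}

\begin{theorem}\label{thm:fixed}
There is an absolute constant $c_0\in(0,1/6)$ with the following property. Let each $A_l$ be standard Gaussian, with any joint law, for example $A_1=\dots=A_L$. If $K_0\le c_0(m\wedge D)$, then $\sup_{\Cc\in\Fc}R_2(\Cc)\asymp\Rc$.
\end{theorem}

For fixed $\xmin>0$, one may first add noise to raise $\sigma^2$ to $\sigma^2\vee n$. This makes $D=n$ and changes $\gamma$ by a factor of at most two. Hence the rate \eqref{eq:bright} holds for a fixed operator of any aspect ratio whenever $K_0\le c_0(m\wedge n)$.

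We do not determine the risk for a fixed operator outside these ranges. Some restriction is needed because, as noted in \cite{XJM}, one operator reveals at most $m(m+1)/2$ linear functionals of the intensities.

\section{Related works}\label{sec:related}

\begin{enumerate}
\item \emph{Minimax theory under speckle.} Likelihood bounds for undersampled systems appear in \cite{ZJM,CJMMJ}. The closest work is \cite{XJM}. Its result on sparse images allows zero pixels, but keeps the nonzero ones above a positive constant and so excludes faint pixels. Despeckling with $A=I$ is studied in \cite{MXM}, and unknown phase distortions in \cite{LYCM}.

\item \emph{Algorithms and fixed operators.} Chen, Yang, Liu, Jalali and Maleki \cite{CYLJM} attain \eqref{eq:old} by preconditioned gradient descent. They also remove the $L$-independent term from the fixed-operator bound of \cite{XJM}. They assume that $L$ is polynomial in $n$, and that $m\ge Cn$ or $Ck\log(en)\le m\le cn$. As in \cite{XJM,LYCM}, their constants depend on a fixed $\xmin>0$. Our results concern the statistical limit, and our likelihood estimator is not computationally efficient.

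\item \emph{Neighbouring problems.} A complex version of \eqref{eq:model} with sparse intensities arises in activity detection \cite{FHJC}. Rates that change when the signal approaches zero are known in other nonlinear problems \cite{RS}.
\end{enumerate}

Several ingredients of the proofs have earlier sources. Blockwise hypotheses with equal total intensity, and the reduction to $X_o\bw_l$, are taken from \cite{XJM}. Affinity bounds over a net go back to \cite{LeCam,Birge}. The quantity $\tau$ is a finite-size version of the effective interference of Tse and Hanly \cite{TH}. Our single-pixel statistics use Capon's filter \cite{Capon} and the decorrelating receiver \cite{LV}, and we combine scales in the spirit of Lepski \cite{Lepski}. The exponent $r/2$ in Lemma~\ref{lem:window} is the classical hard-edge exponent \cite{Edelman}.

\section{Preliminaries}\label{sec:prelim}

The lemmas of this section are proved in Appendix~\ref{app:prelim}.

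\subsection{Results regarding the rate}

\begin{lemma}\label{lem:elem}
(a) $\frac12\le\gamma(1+\tau)\le3$.
(b) If $\omega\le n/2$, then $\tau\le5\omega/n$.
(c) Either $m-n+1\ge\omega/2$ or $\sigma^2\le4n\tau^2$.
(d) $\sigma^2/\omega\le\kappa\tau$. If $\kappa<1$, then $\omega\le6$ and $\tau\ge1/n$.
\end{lemma}

The ratio $\phi(t)/t$ is nondecreasing, $\phi(Ct)\le C^2\phi(t)$ for $C\ge1$, and $\E\phi(|\xi|)\le\phi(\|\xi\|_{L^2})$. For $x,x'\in[\xmin,1]$ with intensities $\theta\ne\theta'$,
\begin{equation}\label{eq:amp}
(x-x')^2\le\frac{(\theta-\theta')^2}{\theta\vee\theta'}\le\phi(|\theta-\theta'|).
\end{equation}
For $1\le r\le4$ and $0<z\le1$, direct integration gives
\begin{equation}\label{eq:integral}
\int_z^\infty u^{-3}(1\wedge u)^{r/2}\,du\asymp\kappa_r(z)^{-2}.
\end{equation}

\subsection{Probabilistic results}

We use five standard facts.
\begin{itemize}
\item[(S1)] $\PP(\|A\|>\sqrt m+\sqrt n+t)\le e^{-t^2/2}$ for $t>0$ \cite[Theorem II.13]{DS}.
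\item[(S2)] A polynomial $f$ of degree $j$ in Gaussian variables satisfies $\|f\|_{L^p}\le(p-1)^{j/2}\|f\|_{L^2}$ for $p\ge2$ \cite[Chapter 5]{Janson}.
\item[(S3)] If $B$ is $p\times n'$ standard Gaussian, $p\le n'$, and $\bv\neq0$ is fixed, then $\|\bv\|^2/\bv^\top(BB^\top)^{-1}\bv\sim\chi^2_{n'-p+1}$ \cite[Theorem 3.2.12]{Muirhead}.
\item[(S4)] For i.i.d.\ $\xi_l$, $\E|\sum_{l\le L}(\xi_l-\E\xi_l)|^8\lesssim(L\E\xi_1^2)^4+L\E\xi_1^8$ \cite{Rosenthal}.
\item[(S5)] Suppose that laws indexed by $\{0,1\}^p$ have total variation distance at most $1/2$ at neighbouring indices. Then every estimator of the index has worst-case expected Hamming error at least $p/4$ (Assouad's lemma, \cite[Theorem 2.12]{Tsybakov}).
\end{itemize}

Given $A$, a look has law $\Nc(0,S)$ with $S=\sigma^2I+\sum_i\theta_i\ba_i\ba_i^\top$. For two images with covariances $S,S'$, let $\rho_A=\int\sqrt{d\Nc(0,S)\,d\Nc(0,S')}$ be the affinity. For $T\succ0$, put
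\[
Q_T=\hs{T^{-1/2}AHA^\top T^{-1/2}}^2 .
\]

\begin{lemma}\label{lem:aff}
(a) If $0\prec S,S'\preceq T$, then $\rho_A\le e^{-Q_T/16}$.
(b) If $S,S'\succeq T$, then $1-\rho_A\le Q_T$.
(c) For any joint law of standard Gaussian operators, the two laws of the full data satisfy ${\rm TV}^2\le2L\,\E(1-\rho_A)$.
\end{lemma}

\begin{lemma}\label{lem:small}
If $B$ is standard Gaussian with $p$ rows, $V\ne0$ is a fixed matrix and $\beta>0$, then $\PP(\hs{BV}^2\le\beta p\hs{V}^2)\le(e\beta)^{p/2}$.
\end{lemma}

\subsection{Results on resolvents}

\begin{lemma}\label{lem:trace}
Let $1\le s\le D$ and $G=(\sigma^2I+\sum_{j>s}\ba_j\ba_j^\top)^{-1}$. If $\sigma>0$, then $\|\Tr G\|_{L^2}\le8(m\wedge\omega)/\sigma^2$. If $s\le r/5$, then $\|\Tr G\|_{L^2}\le5m/r$ for all $\sigma\ge0$.
\end{lemma}

The interference on pixel $i$ in a given look is measured by
\[
\zeta_i=1/\Tr G_i,\qquad G_i=(\sigma^2I+A_{-i}A_{-i}^\top)^{-1}.
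\]
Call a function $F(A)$ \emph{stable} if replacing any one column changes it by at most $1/8$. Let $\Q_F$ be the law with density $e^F/\E e^F$ relative to the law of $A$. Since relative entropy is nonnegative,
\begin{equation}\label{eq:tilt}
\log\E e^F\le\E_{\Q_F}F .
\end{equation}

\begin{lemma}\label{lem:noise}
Let $\sigma>0$. Then $\PP(\zeta_i\le C\tau)\ge1/2$. If $\tau\le1/100$, then $\Q_F(\zeta_i>100\tau)\le1/8$ for every stable $F$.
\end{lemma}

\begin{lemma}\label{lem:window}
Let $1\le r\le4$, and let $\zeta_i^0$ be $\zeta_i$ computed with $\sigma=0$.
(a) $\PP(\zeta_i^0\le v)\lesssim(nv)^{r/2}$ for $v>0$. Also $1/\zeta_i\le\min(1/\zeta_i^0,\,4/\sigma^2+Y)$ for some $Y\ge0$ with $\|Y\|_{L^2}\le n$.
(b) $\PP(\zeta_i\le v)\gtrsim(1\wedge nv)^{r/2}$ for $v\ge2\sigma^2$.
\end{lemma}

\section{Proof of the lower bound in Theorem~\ref{thm:lower}}\label{sec:lower}

Write $R^*=\sup_{\Cc\in\Fc}R_2(\Cc)$. We apply one hypercube construction twice, first at the top and then at the bottom of the intensity range.

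\subsection{Construction of the signal class}

Fix an integer $1\le s\le n$ and two intensities $\tmin\le\vartheta<\vartheta+g\le1$. Put $\alpha=\sqrt{\vartheta+g}-\sqrt\vartheta$ and $p=1\vee\lfloor(K\wedge s)/2\rfloor$.

For $s\ge2$, take $p$ disjoint groups of $\ell=2\lfloor s/(2p)\rfloor$ pixels among the first $s$, and split each group into two halves. One bit per group decides which half has intensity $\vartheta$ and which has intensity $\vartheta+g$. For $s=1$, put $\ell=1$ and let one bit choose between the two intensities for the first pixel. All remaining pixels have intensity $1$. This defines a class $\Cc$ of $2^p$ images. For neighbouring images,
\begin{equation}\label{eq:cube}
\Big(\sum_id_i\Big)^2\le\|\bd\|^2=\ell g^2,\qquad p\ell\ge\frac s2,\qquad \ell\le\frac{4s}{K\wedge s}.
\end{equation}

\begin{lemma}\label{lem:cube}
If $g\le1/(2\gamma\sqrt L)$, and $L\E(1-\rho_A)\le1/8$ for all neighbours, then $R^*\ge s\alpha^2/(32n)$.
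\end{lemma}

\begin{proof}
We have $\alpha\le\Delta$ and $\alpha^2\le g$. If $\Delta<1/2$, then also $\alpha\le g$. In either case $\alpha^2\le2\Delta g\le\Delta/(\gamma\sqrt L)$. The class lies in one ball of radius $\e_0=\sqrt n\,\alpha/2$, and $M\ge n\Delta$ gives
\[
(M/\e_0)^2\ge4M\Delta/\alpha^2\ge3M/\Delta+M\gamma\sqrt L .
\]
So for $\e<\e_0$ we have $N_\e(\Cc)\le2^p\le e^{K_0/2}\le(M/\e)^k$. For $\e\ge\e_0$ one ball suffices. Hence $\Cc\in\Fc$.

By Lemma~\ref{lem:aff}(c), neighbours have total variation distance at most $1/2$. Squared distances in $\Cc$ equal $\ell\alpha^2$ times Hamming distances. Rounding an estimator to the nearest point of $\Cc$ multiplies its squared error by at most $4$. Thus (S5) gives $nR_2(\Cc)\ge p\ell\alpha^2/16$.
\end{proof}

\subsection{The speckle term}

Take $s=n$, $g=(1-\tmin)\wedge c\sqrt{K/(nL)}$ and $\vartheta=1-g$, with $c\le1/2$. Given $A$, a look is a randomized function of $X_o\bw$. Therefore $\rho_A$ is at least the affinity for $A=I$ and $\sigma=0$. Lemma~\ref{lem:aff}(b) with $T=I/2$ gives $L(1-\rho_A)\le4L\ell g^2\le16c^2$. Since $\alpha\ge g/2$ and $1-\tmin\ge\Delta$, Lemma~\ref{lem:cube} with $c$ small yields
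\begin{equation}\label{eq:low1}
R^*\gtrsim\Delta^2\wedge\frac K{nL}.
\end{equation}

\subsection{The dark term}

Assume $\tau>0$, since otherwise this term vanishes. Take $\vartheta=\tmin$ and $g=(1-\tmin)\wedge c\delta$, with $c$ small. Then $g\le1/(2\gamma\sqrt L)$ by Lemma~\ref{lem:elem}(a). If $g=1-\tmin$, then $\alpha=\Delta$. Otherwise $\alpha^2\ge g^2/(4(\tmin+g))\ge\phi(c\delta)/8$. So Lemma~\ref{lem:cube} gives
\begin{equation}\label{eq:low2}
R^*\gtrsim\frac Dn\big(\Delta^2\wedge\phi(\delta)\big),
\end{equation}
once we find $s\asymp D$ for which $L\E(1-\rho_A)\le1/8$.

Let $s\le D$ and let $G$ be as in Lemma~\ref{lem:trace}. Both covariances dominate $T=G^{-1}$, which is independent of the columns on the support of $\bd$. Since $Q_T=\sum_{i,j}d_id_j(\ba_i^\top G\ba_j)^2$,
\[
\E[Q_T\mid G]=\Big(\sum_id_i\Big)^2\Tr(G^2)+\|\bd\|^2\big((\Tr G)^2+\Tr(G^2)\big)\le3\ell g^2(\Tr G)^2 .
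\]
By \eqref{eq:cube}, $L\ell g^2\le4c^2\tau^2$. It therefore suffices to show that $\|\Tr G\|_{L^2}\lesssim1/\tau$. We do this in the first two cases and argue directly in the third.

\medskip\noindent\textbf{Case I: $r\le\sigma\sqrt n$.} Take $s=\lfloor D\rfloor$. By Lemma~\ref{lem:trace}, we need only $r_+/m\lesssim\sigma^2/(m\wedge\omega)$. Let $r\ge1$, so that $\omega\le3\sigma\sqrt n$. If $m\ge n/2$, then $r/m\le2\sigma/\sqrt n\le6\sigma^2/\omega$. If $m<n/2$, then $\sigma^2\ge r^2/n\ge r/2$.

\medskip\noindent\textbf{Case II: $r>\sigma\sqrt n$ and $r\ge5$.} Take $s=\lfloor r/5\rfloor\ge\omega/30$. The two bounds of Lemma~\ref{lem:trace} together give $\|\Tr G\|_{L^2}\lesssim1/\tau$.

\medskip\noindent\textbf{Case III: $\sigma\sqrt n<r\le4$.} Here $D\le9$ and $\tau\lesssim1/n$, so $Lg^2n^2\lesssim c^2\kappa^2$. Take $s=1$ and $T=G_1^{-1}+\tmin\ba_1\ba_1^\top$. Then $Q_T\le g^2\min(1/\tmin,\ba_1^\top G_1\ba_1)^2$, and hence
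\[
\E[Q_T\mid A_{-1}]\le3g^2\min(1/\tmin,1/\zeta_1)^2 .
\]
Let $v_0=c_1L^{-2/r}/n$. By Lemma~\ref{lem:window}(a), we can fix $c_1$ so that $L\,\PP(\zeta_1^0\le v_0)\le1/16$. On the event $\zeta_1^0>v_0$, the same lemma gives
\[
\min\Big(\frac1{\tmin},\frac1{\zeta_1}\Big)\le Y+\min\Big(\frac1{\zeta_1^0},\frac1{\tmin},\frac4{\sigma^2},\frac1{v_0}\Big)\lesssim Y+\min\Big(\frac1{\zeta_1^0},\frac n{z_*}\Big).
\]
The last minimum has second moment $\int_{z_*/n}^\infty2v^{-3}\PP(\zeta_1^0\le v)\,dv\lesssim n^2/\kappa^2$, by \eqref{eq:integral}. Thus $L\E(1-\rho_A)\le1/16+CLg^2n^2/\kappa^2\le1/8$ for small $c$.

\subsection{Concluding the proof}

If $D\ge n/10$ or $\phi(\delta)\le2\Delta^2$, then \eqref{eq:low1} and \eqref{eq:low2} give $R^*\gtrsim\Rc$. Otherwise Lemma~\ref{lem:elem}(b) gives $2\Delta^2<\phi(\delta)\le\tau\le1/2$, so $\xmin>1/2$. Then $D\phi(\delta)\le4D\delta^2\le K/L$, and \eqref{eq:low1} suffices. \qed

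\section{Proof of the upper bounds in Theorems~\ref{thm:upper} and~\ref{thm:fixed}}\label{sec:upper}

\subsection{General strategy}

The loss is convex, so randomized estimators may be used. In particular, we may add noise to the data. The rate $\Rc$ is continuous in $\sigma$, and the condition of Theorem~\ref{thm:fixed} is preserved when $\sigma$ increases. We therefore assume $\sigma>0$. We write $\bx$ for the true image. The operators are independent unless stated otherwise.

Split the image into a bright layer and a dark layer:
\begin{equation}\label{eq:layers}
x_i=(x_i\vee\sqrt\tau)+(x_i\wedge\sqrt\tau)-\sqrt\tau .
\end{equation}
We combine three estimators. Only the first uses the class $\Cc$.

\begin{proposition}\label{prop:mle}
Under the assumptions of Theorem~\ref{thm:upper} or Theorem~\ref{thm:fixed}, there is an estimator $\hat\bx$ such that, for all $\bx\in\Cc$,
\begin{align*}
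\E\|\hat\bx-\bx\|^2&\lesssim\frac{K_0}L+D\phi\Big(\tau\sqrt{\frac{K_0}{DL}}\Big)+\frac1{\gamma^2L},\\
\E\|\hat\bx\vee\sqrt\tau-\bx\vee\sqrt\tau\|^2&\lesssim\frac{K_0}L+\frac1{\gamma^2L}.
\end{align*}
\end{proposition}

\begin{proposition}\label{prop:pixel}
Uniformly over $\bx\in[\xmin,1]^n$, each $x_i$ can be estimated with mean squared error $\lesssim1/L+\phi(\kappa\tau/\sqrt L)$. If $\tau\le1$, then $x_i\vee\sqrt\tau$ can be estimated with mean squared error $\lesssim1/L$.
\end{proposition}

\begin{proposition}\label{prop:dark}
Let $\omega\le n/10$ and $L\ge\tau^{-2}$. Uniformly over $\bx\in[\xmin,1]^n$, the vector $\bx\wedge\sqrt\tau$ can be estimated with expected squared error $\lesssim D/L+D\phi(\kappa\tau/\sqrt L)$.
\end{proposition}

\subsection{The likelihood estimator}

For two images, let $\mu_i=\theta_i\vee\theta_i'$ and $J_h=\{i:\mu_i\le h\}$. Put $q=-\log\E\rho_A$ and $q_A=-\log\rho_A$. The next lemma is proved in Appendix~\ref{app:sep}. Part (c) shows that dark pixels become easier to resolve when there are many of them.

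\begin{lemma}\label{lem:sep}
For $\bx,\bx'\in[0,1]^n$:
\begin{itemize}
\item[(a)] $q\gtrsim\gamma^2\|\bd\|^2$;
\item[(b)] $q\gtrsim\sum_id_i^2/(\mu_i+\tau)^2$;
\item[(c)] $q\gtrsim h^{-2}\sum_{i\in J_h}d_i^2$ for any $h>0$ with $|J_h|\ge2\omega$ and $h|J_h|\ge\sigma^2$.
\end{itemize}
Each inequality, for a given $h$ in (c), also holds with $q_A$ in place of $q$, except with probability $ne^{-c(m\wedge\omega)}$.
\end{lemma}

\begin{lemma}\label{lem:mod}
For $\bx,\bx'\in[\xmin,1]^n$,
\begin{equation}\label{eq:mod}
\|\bx-\bx'\|^2\le C\big(q+D\phi(\tau\sqrt{q/D})\big),\qquad
\|\bx\vee\sqrt\tau-\bx'\vee\sqrt\tau\|^2\le Cq .
\end{equation}
Both bounds also hold with $q_A$ in place of $q$, except with probability $n^2e^{-c(m\wedge\omega)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:amp} and Lemma~\ref{lem:sep}(b), the pixels with $\mu_i>\tau$ contribute $\lesssim q$ to $\|\bx-\bx'\|^2$. No other pixel contributes to the bright layer, so the second bound follows.

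Consider the levels $h=\tau,\tau/2,\tau/4,\dots$. Let $t$ be the smallest level with $t|J_t|\ge2\omega\tau$, and let $t=\tau$ if there is none. Then
\[
t|J_{t/2}|\le4D\tau,\qquad \sum_{i\in J_h}d_i^2\lesssim h^2q\quad\text{for all levels }h\ge t .
\]
The first claim holds because $t/2$ fails the defining inequality and $t|J_{t/2}|\le n\tau$. The second follows from part (b) when $h=\tau$. For $t\le h<\tau$ it follows from part (c), because $|J_h|\ge|J_t|\ge2\omega$ and $h|J_h|\ge2\omega\tau\ge\sigma^2$.

For a level $h\ge t$, the pixels of $J_h\setminus J_{h/2}$ contribute $\lesssim hq$, by \eqref{eq:amp}. This set is empty unless $h<2$, so these contributions sum to $\lesssim q$. By \eqref{eq:amp} and Cauchy--Schwarz, the pixels of $J_{t/2}$ contribute
\[
\lesssim\min\Big(t\sqrt{|J_{t/2}|\,q},\ \frac{t^2q}{\tmin}\Big)\lesssim\min\Big(\tau\sqrt{Dq},\ \frac{\tau^2q}{\tmin}\Big)=D\phi(\tau\sqrt{q/D}).
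\]
Since $t\ge2\tau/n$, we used Lemma~\ref{lem:sep} at most $n$ times. A union bound gives the claim for $q_A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mle}]
Let $\Lambda=n\Delta^2\gamma^2L$. If $\Lambda<1$, any constant estimator in $[\xmin,1]^n$ has squared error at most $1/(\gamma^2L)$. So assume $\Lambda\ge1$, and put $\eta=1/\Lambda$ and $\e=\Delta/(\sqrt n\,\Lambda^{5/2})$.

\medskip\noindent\textbf{Brightening the image.} Replace $\by_l$ by $\sqrt{1-\eta}\,\by_l+\sqrt\eta\,(A_l\bw_l'+\bz_l')$, where $\bw_l',\bz_l'$ are fresh copies of the noises. The new data follow \eqref{eq:model} for the image $\bx^\eta$ with entries $\sqrt{(1-\eta)x_i^2+\eta}$. The map $\bx\mapsto\bx^\eta$ is $1$-Lipschitz and preserves $[\xmin,1]^n$. Moreover
\[
0\le x_i^\eta-x_i=\frac{\eta(1-x_i^2)}{x_i^\eta+x_i}\le2\Delta\sqrt\eta .
\]

\noindent\textbf{Discretization.} Project the centres of a minimal $\e$-cover of $\Cc$ onto $[\xmin,1]^n$, and brighten them. Call the resulting set $\mathcal V$. Since $n\le M/\Delta$ and $\Lambda\le(M\gamma\sqrt L)^2$, we have $|\mathcal V|\le e^{7K_0}$ and $\Lambda\le e^{2K_0}$. Let $\hat\bx$ maximize the likelihood of the new data over $\mathcal V$.

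Choose $\bx'\in\mathcal V$ within distance $\e$ of $\bx^\eta$. Then $\|\bx'-\bx\|^2\lesssim n\Delta^2/\Lambda$. The covariances of $\bx'$ and $\bx^\eta$ dominate $T=\sigma^2I+\eta AA^\top$, and
\[
Q_T\le\|A^\top T^{-1}A\|^2\|\bd\|^2\le4\e^2\eta^{-2}\min(1,\|A\|^4/\sigma^4).
\]
By (S1), the last minimum has mean $\lesssim n^2\gamma^2$. By Lemma~\ref{lem:aff}, the data laws of $\bx'$ and $\bx^\eta$ are therefore at total variation distance $\lesssim n\gamma\sqrt L\,\e/\eta=1/\Lambda$.

\medskip\noindent\textbf{Union bound.} Call $\bx''\in\mathcal V$ \emph{far} if the pair $(\bx',\bx'')$ violates \eqref{eq:mod} with $9K_0/L$ in place of $q$. Under $\bx'$, Markov's inequality for the square root of the likelihood ratio gives $\PP(\hat\bx=\bx'')\le\E\prod_l\rho_{A_l}$. For far $\bx''$ and independent operators, this equals $e^{-Lq}\le e^{-9K_0}$. Under the assumptions of Theorem~\ref{thm:fixed}, H\"older's inequality and Lemma~\ref{lem:mod} give instead
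\[
\E\prod_l\rho_{A_l}\le\E\rho_A^L\le e^{-9K_0}+n^2e^{-c(m\wedge\omega)}\le2e^{-9K_0},
\]
provided $c_0$ is small enough. Hence, under $\bx'$, the estimate is far with probability at most $2e^{-2K_0}\le2/\Lambda$. Under $\bx^\eta$ this probability is $\lesssim1/\Lambda$. The squared error never exceeds $n\Delta^2$, and $n\Delta^2/\Lambda=1/(\gamma^2L)$. Both bounds follow from the triangle inequality.
\end{proof}

\subsection{Estimating a single pixel}

\begin{lemma}\label{lem:Z}
Let $G\succeq0$ be a nonzero matrix that depends only on $A_{-i}$, and let $S_{-i}=S-\theta_i\ba_i\ba_i^\top$. Define
\[
Z=\frac{(\ba_i^\top G\by)^2-\|G\by\|^2}{(\Tr G)^2+\Tr(G^2)}.
\]
Then $\E[Z\mid A_{-i}]=\theta_i$ and $\E[Z^8\mid A_{-i}]^{1/8}\lesssim\theta_i+\Tr(GS_{-i}G)/(\Tr G)^2$.
\end{lemma}

\begin{proof}
Given $A_{-i}$, we have $\by=x_iw_i\ba_i+\by'$, where $w_i$, $\ba_i$ and $\by'\sim\Nc(0,S_{-i})$ are independent. The two terms of the numerator have conditional means
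\[
\theta_i\big((\Tr G)^2+2\Tr(G^2)\big)+\Tr(GS_{-i}G)\qquad\text{and}\qquad\theta_i\Tr(G^2)+\Tr(GS_{-i}G).
\]
Each term is a sum of squares of Gaussian polynomials of degree at most three. By (S2), its conditional $L^8$ norm is at most a constant times its conditional mean.
\end{proof}

Fix $i$ and take $G=G_i$. Since $S_{-i}\preceq G_i^{-1}$, the moment bound becomes $C(\theta_i+\zeta_i)$. For $h>0$, give a look the weight $\lambda=h^2/(h+\zeta_i)^2$, and put $\psi(h)=\E\lambda$. Let $\hat\theta_i(h)$ be the projection onto $[\tmin,1]$ of the unbiased estimator $\sum_l\lambda_lZ_l/(L\psi(h))$.

We have $\lambda\le1$ and $\sqrt\lambda\,(\theta_i+\zeta_i)\le\theta_i+h$. So $\E|\lambda Z|^p\lesssim(\theta_i+h)^p\psi(h)$ for $p=2,8$, and (S4) gives
\begin{equation}\label{eq:weighted}
\|\hat\theta_i(h)-\theta_i\|_{L^8}\lesssim\frac{\theta_i+h}{\sqrt{L\psi(h)}}\qquad\text{whenever }L\psi(h)\gtrsim1 .
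\end{equation}
Lemma~\ref{lem:noise} gives $\psi(\tau)\gtrsim1$, and hence
\begin{equation}\label{eq:pilot}
\|\hat\theta_i(\tau)-\theta_i\|_{L^8}\lesssim(\theta_i+\tau)/\sqrt L .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:pixel}]
We drop the index $i$. For any $h>0$,
\begin{equation}\label{eq:top}
\big((\hat\theta\vee h)^{1/2}-(\theta\vee h)^{1/2}\big)^2\le(\hat\theta-\theta)^2/(\theta\vee h).
\end{equation}
With \eqref{eq:pilot}, this proves the claim about $x\vee\sqrt\tau$. By \eqref{eq:amp}, the estimator $\hat\theta(\tau)^{1/2}$ has mean squared error $\lesssim1/L$ if $\theta\ge\tau$, and $\lesssim\phi(\tau/\sqrt L)$ otherwise. This settles the case $\kappa=1$.

Now let $\kappa<1$, so that $1\le r\le4$ and $z_*<1$. Let $j_*$ be the largest integer with $2^{j_*}z_*\le1$. For $0\le j\le j_*$, put
\[
z_j=2^jz_*,\qquad h_j=z_j/n,\qquad \e_j=\frac{\kappa_r(z_j)}{z_j\sqrt L}\le\frac{z_j^{-r/4}}{\sqrt L}\le2^{-jr/4}.
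\]
Since $h_j\ge\sigma^2$, Lemma~\ref{lem:window}(b) and \eqref{eq:integral} give
\[
\psi(h_j)=\int_0^\infty\frac{2h_j^2}{(h_j+v)^3}\PP(\zeta\le v)\,dv\gtrsim\frac{z_j^2}{\kappa_r(z_j)^2}=\frac1{L\e_j^2}.
\]
Thus $\|\hat\theta(h_j)-\theta\|_{L^8}\lesssim(\theta+h_j)\e_j$, by \eqref{eq:weighted}.

Let $b_*=1/L+\phi(h_0\e_0)$. We have $h_0\e_0=\kappa/(n\sqrt L)\le\kappa\tau/\sqrt L$, so it suffices to achieve mean squared error $\lesssim b_*$. Because $\e_0\le1$ and $h_0\ge\tmin$, we have $h_0\e_0^2\le\phi(h_0\e_0)$. Also $\e_{j_*}^2\le4/L$. The function $\kappa_r(z)^2/z$ is monotone on $(0,1]$, so $h_j\e_j^2\le4b_*$ for every $j$.

Cut $[0,\infty)$ at $h_0,\dots,h_{j_*}$. For each resulting interval $U$, let $f_U(\theta)$ be the square root of the projection of $\theta$ onto $U$, minus $\sqrt{\min U}$. Then $\sqrt\theta=\sum_Uf_U(\theta)$. Estimate $f_U(\theta)$ by $f_U(\hat\theta(h_j))$, where $h_j$ is the left endpoint of $U$; for $U=[0,h_0]$ use $j=0$. There are three kinds of intervals.
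\begin{itemize}
\item The unbounded interval has mean squared error $\lesssim\e_{j_*}^2\lesssim b_*$, by \eqref{eq:top}.
\item The interval $[0,h_0]$ has mean squared error $\lesssim\phi(h_0\e_0)$ if $\theta\le4h_0$. An interval $[h_j,2h_j]$ has mean squared error $\lesssim h_j\e_j^2$ if $h_j/2\le\theta\le4h_j$. At most five intervals are of this kind.
\item On any other interval the squared error is at most $h_j$. It vanishes unless $|\hat\theta(h_j)-\theta|\ge(\theta+h_j)/3$, which has probability $\lesssim\e_j^4$. So its mean is $\lesssim b_*\e_j^2$.
\end{itemize}
Since $\sum_j\e_j\lesssim1$, the triangle inequality in $L^2$ gives total mean squared error $\lesssim b_*$.
\end{proof}

\subsection{Estimating the dark layer}

\begin{proof}[Proof of Proposition~\ref{prop:dark}]
Here $D=\omega$, $n\tau\le5\omega$, $\tau\le1/2$ and $L\ge4$. Split the looks into two nearly equal halves. Halving $L$ changes $\kappa$ by at most a constant factor.

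\medskip\noindent\textbf{Locating dark pixels.} Compute $\tilde\theta_i=\hat\theta_i(\tau)$ from the first half. Put
\[
W_i=(\theta_i-2\tilde\theta_i)_++(\tilde\theta_i-2\theta_i)_+,\qquad W=\sum_iW_i,\qquad \Xi=2+\frac{W\sqrt L}{n\tau}.
\]
We have $W_i\le2|\tilde\theta_i-\theta_i|$, and $W_i=0$ unless $|\tilde\theta_i-\theta_i|\ge\theta_i/2$. Hence also $W_i\le4(\tilde\theta_i-\theta_i)^2/\theta_i$. Use the first bound if $\theta_i\le\tau$ and the second otherwise. Then \eqref{eq:pilot} gives $\|W_i\|_{L^4}\lesssim\tau/\sqrt L+1/L\le2\tau/\sqrt L$. Thus $\E\Xi^4\lesssim1$.

Let $\nu=\sigma^2+n\tau/\sqrt L$, and let $J$ attain
\[
t=\min_{|J|\ge2\omega}\frac{\nu+\tilde\theta(J)}{|J|}.
\]
Since $\theta(J)\le2\tilde\theta(J)+W$, we have $(\sigma^2+\theta(J))/|J|\le\Xi t$. Let $\mathcal I$ consist of the $\lceil2\omega\rceil$ pixels with the smallest $\tilde\theta_i$. From now on we condition on the first half and use only the second.

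\medskip\noindent\textbf{Removing bright pixels.} On $\mathcal I$ we use Proposition~\ref{prop:pixel}, at a total cost $\lesssim\omega/L+\omega\phi(\kappa\tau/\sqrt L)$.

For $i\notin\mathcal I$, apply Lemma~\ref{lem:Z} with $G$ the projection onto the orthogonal complement of $\{\ba_j:j\notin J\cup\{i\}\}$. Its rank $p$ is almost surely constant, and $p\ge|J|-r\ge|J|/2$. Moreover,
\[
\Tr(GS_{-i}G)=\sigma^2p+\sum_{j\in J\setminus\{i\}}\theta_j\|G\ba_j\|^2
\]
has $L^2$ norm at most $\sqrt3\,p(\sigma^2+\theta(J))$. Average $Z$ over the looks and project onto $[\tmin,1]$. The result $\check\theta_i$ has mean squared error $\lesssim\Xi^2(\theta_i+t)^2/L$. Let $e_i$ be the mean squared error of $(\check\theta_i\wedge\tau)^{1/2}$ as an estimator of $x_i\wedge\sqrt\tau$. We divide the pixels outside $\mathcal I$ into three groups.
\begin{itemize}
\item \emph{Pixels with $\theta_i\ge t/8$.} If $\theta_i\le2\tau$, then \eqref{eq:amp} gives $e_i\lesssim\Xi^2\tau/L$. If $\theta_i>2\tau$, then $e_i\le\tau\PP(\check\theta_i<\tau)\lesssim\Xi^2\tau/L$ by Chebyshev's inequality. The total is $\lesssim\Xi^2n\tau/L$.
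\item \emph{Pixels with $\theta_i<t/8$ and $\tilde\theta_i>t/2$.} Here $e_i\lesssim\Xi^2t/\sqrt L$ and $W_i\ge t/4$. The total is $\lesssim\Xi^2W/\sqrt L\le\Xi^3n\tau/L$.
\item \emph{Pixels with $\theta_i<t/8$ and $\tilde\theta_i\le t/2$.} If this group is nonempty, then $J'=\{j:\tilde\theta_j\le t/2\}$ contains $\mathcal I$. So $|J'|\ge2\omega$, and the definition of $t$ gives $t\le\nu/|J'|+t/2$. Using the monotonicity of $\phi(u)/u$ and Lemma~\ref{lem:elem}(d), the total is
\[
\lesssim\Xi^2|J'|\,\phi\Big(\frac{2\nu}{|J'|\sqrt L}\Big)\le2\Xi^2\omega\,\phi\Big(\frac{\nu}{\omega\sqrt L}\Big)\lesssim\Xi^2\Big(\omega\phi\Big(\frac{\kappa\tau}{\sqrt L}\Big)+\frac{n\tau}L\Big).
\]
\end{itemize}
Take the expectation over the first half and use $n\tau\le5\omega$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:upper} and~\ref{thm:fixed}}

Put $\Phi=K/L+D\phi(\delta)$. A constant estimator has squared error at most $n\Delta^2$. So it suffices to find an estimator with expected squared error $\lesssim\Phi$, or to show that $\Phi\gtrsim n$. When $\tau\le1$, the term $1/(\gamma^2L)$ in Proposition~\ref{prop:mle} is $\lesssim1/L\le\Phi$.

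\medskip\noindent\textbf{Case I: $K<D/6$.} Then $K=K_0$ and $D>6$, so $\kappa=1$. Proposition~\ref{prop:mle} gives error $\lesssim\Phi+1/(\gamma^2L)$. If $\tau>1$, then $D\ge n/5$ by Lemma~\ref{lem:elem}(b), and
\[
\Phi\gtrsim n(1\wedge\delta^2)\ge n\wedge\frac{\tau^2}L\gtrsim n\wedge\frac1{\gamma^2L}.
\]
This finishes the case. The hypothesis of Theorem~\ref{thm:fixed} implies $K<D/6$. Together with Theorem~\ref{thm:lower}, this case therefore proves Theorem~\ref{thm:fixed}.

\medskip
In the remaining cases $K\ge D/6$, so $\delta\asymp\kappa\tau/\sqrt L$.

\medskip\noindent\textbf{Case II: $\omega>n/10$.} Then $K\asymp D\asymp n$. Apply Proposition~\ref{prop:pixel} to every pixel.

\medskip\noindent\textbf{Case III: $\omega\le n/10$ and $L<\tau^{-2}$.} If $K=K_0$, Proposition~\ref{prop:mle} gives error $\lesssim K/L+\tau\sqrt{DK/L}\lesssim K/L$. If $K=n$, Proposition~\ref{prop:pixel} gives error $\lesssim n/L+n\tau/\sqrt L\lesssim K/L$.

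\medskip\noindent\textbf{Case IV: $\omega\le n/10$ and $L\ge\tau^{-2}$.} Estimate the bright layer with error $\lesssim K/L$, by Proposition~\ref{prop:mle} if $K=K_0$ and by Proposition~\ref{prop:pixel} if $K=n$. Estimate the dark layer with error $\lesssim\Phi$ by Proposition~\ref{prop:dark}. Combine the two by \eqref{eq:layers}. \qed

\appendix

\section{Proofs of auxiliary lemmas from Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:elem}}

(a) First, $1/\gamma\le2+(r_++\sigma^2)/m\le2(1+\tau)$. If $m\ge2n$, then $\omega\ge m/2$. If $m<2n$, then $\sigma^2/\omega\le\sigma/\sqrt n\le1+\sigma^2/n$. In both cases $\sigma^2/\omega\le1+2\sigma^2/m$, which gives $1+\tau\le3/\gamma$.

(b) Use $m\ge n/2$, $r_+\le\omega$ and $\sigma^2\le\omega^2/n\le\omega$.

(c) If $\sigma\sqrt n\ge1+|r|$, then $\tau\ge\sigma^2/\omega\ge\sigma/(2\sqrt n)$. Otherwise, if $r\ge1$, then $\tau\ge r/n\ge\sigma/(2\sqrt n)$. In the remaining case $r\le0$ and $\omega\le2(m-n+1)$.

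(d) The case $\kappa=1$ is clear. If $\kappa<1$, then $1\le r\le4$ and $n\sigma^2\le z_*<1$. Hence $\omega\le6$, $\tau\ge1/n$ and $\kappa\ge z_*\ge n\sigma^2$. \qed

\subsection{Proof of Lemma~\ref{lem:aff}}

Let $E=S-S'=AHA^\top$. The form $\Tr(P_1EP_2E)$ is nondecreasing in each of $P_1,P_2\succeq0$, and it equals $Q_T$ at $P_1=P_2=T^{-1}$.

For (a), put $\bar S=(S+S')/2$ and $V=\frac12\bar S^{-1/2}E\bar S^{-1/2}$. Then
\[
\rho_A=\frac{(\det S\det S')^{1/4}}{(\det\bar S)^{1/2}}=\det(I-V^2)^{1/4}\le e^{-Q_{\bar S}/16}\le e^{-Q_T/16}.
\]
For (b), $1-\rho_A$ is at most either Kullback--Leibler divergence. The two divergences sum to $\frac12\Tr(S^{-1}ES'^{-1}E)\le Q_T/2$. For (c), the full data have affinity $\rho=\E\prod_l\rho_{A_l}$, and ${\rm TV}^2\le2(1-\rho)\le2\sum_l\E(1-\rho_{A_l})$. \qed

\subsection{Proof of Lemma~\ref{lem:small}}

Normalize $\hs V=1$. By Markov's inequality, the probability is at most
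\[
e^{p/2}\,\E e^{-\hs{BV}^2/(2\beta)}=e^{p/2}\det(I+VV^\top/\beta)^{-p/2}\le(e\beta)^{p/2}. \eqno\qed
\]

\subsection{Proof of Lemma~\ref{lem:trace}}

Let $B$ be $m\times n'$ standard Gaussian, and let $B_p$ consist of its first $p\le n'-4$ rows. Eigenvalue interlacing gives
\begin{equation}\label{eq:interlace}
\Tr(\sigma^2I+BB^\top)^{-1}\le\frac{m-p}{\sigma^2}+Y,\qquad Y=\Tr(B_pB_p^\top)^{-1},\qquad\|Y\|_{L^2}\le\frac p{n'-p-3}.
\end{equation}
The last bound follows from (S3) and $\|1/\chi^2_j\|_{L^2}\le1/(j-4)$ for $j\ge5$. The term $(m-p)/\sigma^2$ is absent if $p=m$. The first inequality also holds for $p=0$ and any $n'$, with $Y=0$.

Now let $n'=n-s$. Clearly $\Tr G\le m/\sigma^2$. With $p=(m\wedge(n'-3-\lceil\omega\rceil))_+$, we have $m-p\le|r|+s+3+\lceil\omega\rceil\le7\omega$ and $\|Y\|_{L^2}\le n/\omega\le\omega/\sigma^2$. This proves the first claim. For the second, take $p=m$ and note that $n'-m-3=r-s-3\ge r/5$. \qed

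\subsection{Proof of Lemma~\ref{lem:noise}}

If $\tau>1/100$, then $\E\zeta_i\le\E\Tr(G_i^{-1})/m^2\le1/\gamma\lesssim\tau$, and Markov's inequality applies. Since $F=0$ is stable, it remains to prove the second claim.

If $m-n+1\ge\omega/2$, then $G_i$ has the eigenvalue $\sigma^{-2}$ with multiplicity at least $\omega/2$. So $\zeta_i\le2\tau$ surely. By Lemma~\ref{lem:elem}(c), we may therefore assume $\sigma^2\le4n\tau^2$.

Write $\Q=\Q_F$ and $v=100\tau\le1$. Stability has two consequences. First, the conditional density of $\ba_j$ given $A_{-j}$ under $\Q$, relative to $\Nc(0,I)$, lies in $[1/2,2]$. Second, swapping two columns changes the density $e^F$ by a factor of at most $2$, so $\Q(\zeta_i>v)\le2\,\Q(\zeta_j>v)$ for every $j$.

Let $G=(\sigma^2I+AA^\top)^{-1}$. The Sherman--Morrison formula gives
\[
\sum_{j=1}^n\frac1{1+\ba_j^\top G_j\ba_j}=\sum_{j=1}^n(1-\ba_j^\top G\ba_j)=r+\sigma^2\Tr G .
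\]
If some $\zeta_j>v$, then $\Tr G\le\Tr G_j<1/v$. Hence, for every $A$,
\[
\sum_{j=1}^n\frac{\mathbf 1\{\zeta_j>v\}}{1+\ba_j^\top G_j\ba_j}\le r_++\frac{\sigma^2}v .
\]
Condition the $j$th term on $A_{-j}$. By the density bound and Jensen's inequality, its $\Q$-mean is at least $\Q(\zeta_j>v)/(2(1+1/v))\ge v\,\Q(\zeta_i>v)/8$. Since $r_+\le n\tau$,
\[
\Q(\zeta_i>v)\le\frac8n\Big(\frac{r_+}v+\frac{\sigma^2}{v^2}\Big)\le8\Big(\frac1{100}+\frac4{100^2}\Big)<\frac18 . \eqno\qed
\]

\subsection{Proof of Lemma~\ref{lem:window}}

Put $B=A_{-i}$, which has size $m\times(n-1)$. In the ratios below, the two chi-squared variables are independent.

(a) By (S3), $\ba_i^\top(BB^\top)^{-1}\ba_i$ has the law of $\chi^2_m/\chi^2_r$. By Lemma~\ref{lem:small}, given $B$ it exceeds $1/(12\zeta_i^0)$ with probability at least $1/2$. So
\[
\PP(\zeta_i^0\le v)\le2\,\PP(\chi^2_r\le12v\chi^2_m)\lesssim\E(v\chi^2_m)^{r/2}\lesssim(nv)^{r/2}.
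\]
The inequality $1/\zeta_i\le1/\zeta_i^0$ is clear. The remaining bound is \eqref{eq:interlace} with $n'=n-1$ and $p=(m-4)_+$.

(b) Regress the first row of $B$ on the other rows, and let $\bv$ be the vector of coefficients. The squared norm of the residual is a $\chi^2_r$ variable independent of $\bv$. By (S3), $\|\bv\|^2$ has the law of $\chi^2_{m-1}/\chi^2_{r+1}$, which is $0$ if $m=1$. Since $m\ge n/5$, we get $\PP(1+\|\bv\|^2\ge cn)\ge c$. Testing $BB^\top$ on the vector $(1,-\bv)$ gives
\[
\zeta_i\le\sigma^2+\lambda_{\min}(BB^\top)\le\sigma^2+\frac{\chi^2_r}{1+\|\bv\|^2}.
\]
For $v\ge2\sigma^2$, it follows that $\PP(\zeta_i\le v)\ge c\,\PP(\chi^2_r\le cnv/2)\gtrsim(1\wedge nv)^{r/2}$. \qed

\section{Proof of Lemma~\ref{lem:sep}}\label{app:sep}

\subsection{Proof of part (a)}

We may assume $\bd\ne0$. Lemma~\ref{lem:aff}(a) with $T=(\sigma^2+\|A\|^2)I$ gives
\[
q_A\ge\frac{\hs{AHA^\top}^2}{16(\sigma^2+\|A\|^2)^2}.
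\]
For $m\ge2$, split the rows of $A$ into blocks $A',A''$ with at least $m/3$ rows each. Apply Lemma~\ref{lem:small} first to $A''H$ and then, given $A''$, to $A'HA''^\top$. Except with probability $2(e\beta)^{m/6}$, we obtain $\hs{AHA^\top}^2\ge(\beta m/3)^2\|\bd\|^2$. For a small absolute $\beta$, this exceptional probability is at most $e^{-m}/2$.

For $m=1$, $\E(AHA^\top)^2\ge2\|\bd\|^2$. By (S2) and the Paley--Zygmund inequality, $(AHA^\top)^2\ge\|\bd\|^2$ with probability at least $c$.

Intersect these events with $\{\|A\|^2\le C(m+n)\}$ for large $C$, and use (S1). With $v=\gamma^2\|\bd\|^2$, we get $\PP(q_A\ge cv)\ge1-e^{-cm}$ for every $m$. Hence
\[
\E\rho_A\le1-(1-e^{-cm})(1-e^{-cv}).
\]
Since $v\le\gamma^2n\le m$, the right side is at most $2e^{-cv}$. It is also at most $1-c'(1\wedge v)$. Together these give $q\gtrsim v$.

\subsection{Proof of part (b)}

Let $C_1\ge600$ be a large absolute constant. If $C_1\tau>1$, part (b) follows from part (a) and Lemma~\ref{lem:elem}(a). So assume $C_1\tau\le1$, and put
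\[
\theta_i^*=\mu_i\vee C_1\tau\le1,\qquad u_i=d_i/\theta_i^*\in[-1,1],\qquad U=\diag(\bu).
\]
It suffices to bound $q$ and $q_A$ below by $c\|\bu\|^2$. Let $B$ have columns $\sqrt{\theta_i^*}\,\ba_i$, and set
\[
T=\sigma^2I+BB^\top,\qquad N=I-B^\top T^{-1}B=\sigma^2(\sigma^2I+B^\top B)^{-1},\qquad f=\sum_iu_i^2N_{ii}.
\]
Then $S,S'\preceq T$, so Lemma~\ref{lem:aff}(a) gives
\begin{equation}\label{eq:QT}
16q_A\ge Q_T=\Tr\big((I-N)U(I-N)U\big)\ge\|\bu\|^2-2f .
\end{equation}
By the Sherman--Morrison formula and $\theta_j^*\le1$,
\begin{equation}\label{eq:Nii}
N_{ii}\le\frac1{1+C_1\tau\,\ba_i^\top G_i\ba_i}.
\end{equation}

\noindent\textbf{The bound for $q$.} Let $N_j$ be the $j$th column of $N$. By block inversion, $N-N_jN_j^\top/N_{jj}$ is the matrix $N$ computed without column $j$ and padded with zeros. It therefore does not depend on $\ba_j$. The subtracted matrix has rank one and lies between $0$ and $N\preceq I$. So replacing $\ba_j$ changes $f=\Tr(U^2N)$ by at most $1$, and $F=f/8$ is stable.

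Under $\Q_F$, the conditional density of $\ba_i$ given $A_{-i}$, relative to $\Nc(0,I)$, is at most $2$. Thus \eqref{eq:Nii} and Lemmas~\ref{lem:small} and~\ref{lem:noise} give
\[
\E_{\Q_F}N_{ii}\le\frac18+2\sqrt{e\beta}+\frac{100}{C_1\beta}\le\frac14,
\]
where we choose first $\beta$ small and then $C_1$ large. By \eqref{eq:tilt}, $\log\E e^{f/8}\le\|\bu\|^2/32$. With \eqref{eq:QT}, this gives $q\ge\|\bu\|^2/32$.

\medskip\noindent\textbf{The bound for $q_A$.} Let $\bar G_i$ and $\bar\tau$ be $G_i$ and $\tau$ computed at the noise level $\bar\sigma^2=\omega\tau\ge\sigma^2$. Since $\tau\le1$, we have $\sigma^2\le m$ and $n\le2m$, so $\omega\le4m$. Hence $\bar\tau\le6\tau\le1/100$.

Removing a column increases $\bar\sigma^2\bar G_i$ by a matrix of rank at most one that lies between $0$ and $I$. So $\bar F=-\bar\sigma^2\Tr\bar G_i/8$ is stable. By \eqref{eq:tilt} and Lemma~\ref{lem:noise}, $\log\E e^{\bar F}\le-c\bar\sigma^2/\bar\tau\le-c'\omega$, where $c'$ does not depend on $C_1$. Since $\log(1+2t)\ge t$ on $[0,1]$,
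\[
\E e^{-\bar\sigma^2\ba_i^\top\bar G_i\ba_i}=\E\det(I+2\bar\sigma^2\bar G_i)^{-1/2}\le\E e^{\bar F}\le e^{-c'\omega}.
\]
Now use Markov's inequality and $G_i\succeq\bar G_i$. Except with probability $ne^{-c'\omega/2}$, we have $\ba_i^\top G_i\ba_i\ge c'/(2\tau)$ for all $i$. For large $C_1$, \eqref{eq:Nii} then gives $N_{ii}\le1/4$ for all $i$, and \eqref{eq:QT} gives $q_A\ge\|\bu\|^2/32$.

\subsection{Proof of part (c)}

Let $s=|J_h|$. The columns with indices outside $J_h$ have an orthogonal complement of dimension $p=s-r\ge s/2\ge\omega$, almost surely. Let the columns of $V$ be an orthonormal basis of this complement, chosen as a function of those columns alone.

Then $V^\top\by/\sqrt h$ is one look of the model with $s$ pixels and $p$ sensors. Its operator $(V^\top\ba_i)_{i\in J_h}$ is standard Gaussian. Its intensities are $\theta_i/h\le1$, and its noise variance is $\sigma^2/h\le s$. For this reduced model, the parameter $\gamma$ equals $p/(p+s+\sigma^2/h)\ge1/5$.

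Passing to a statistic cannot decrease the affinity. Part (a), applied to the reduced model, therefore gives the bound for $q$. It also gives the bound for $q_A$, with exceptional probability at most $e^{-c\omega}$. \qed

\end{document}
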